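# Flexible graph connectivity by raising prices on cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adjiashvili, Hommelsheim and Mühlenthaler proved that Flexible Graph Connectivity has a polynomial-time 2.523-approximation. We give a short proof from first principles. Each non-root vertex picks two incident edges and colours each red or blue. While there is a monochromatic cycle, the smallest surcharge on that cycle is raised by one. A single counting inequality bounds both the cost and the running time. One run gives ratio $2+\varepsilon$, and one run per edge gives the best known ratio, 2. The proof uses no external theorem or optimization routine.

## 1. Introduction

An instance of *Flexible Graph Connectivity* (FGC) is a loopless multigraph $G=(V,E)$ with $n$ vertices, $m$ edges and weights $w:E\to\mathbb Q_{\ge0}$. Each edge is either *safe* or *unsafe*. A set $H\subseteq E$ is *feasible* if $(V,H)$ is connected and stays connected when any one unsafe edge is deleted. The goal is to find a feasible set of minimum weight, denoted OPT. When all edges are unsafe, this is the 2-edge-connected spanning subgraph problem (2-ECSS).

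### Previous results

Adjiashvili, Hommelsheim and Mühlenthaler [1, Theorem 1] obtained ratio 2.523. They use a 2-approximation for 2-ECSS [2, 3] as a subroutine, together with exchange bijections and a factor-revealing program.

The best known ratio is 2, due to Boyd, Cheriyan, Haddadan and Ibrahimpur [4]. Theirs is also the simplest previous proof we know. Extending Khuller and Vishkin [2], they double the safe edges, bidirect the graph and compute a cheapest union of two arc-disjoint arborescences. The reduction is short, but it rests on two substantial results:

* Edmonds' disjoint arborescence theorem [5].
* A polynomial-time algorithm for minimum-cost arborescence packing [6, Theorem 53.10]. Classically this is weighted matroid intersection, applied to a union of graphic matroids and a partition matroid. Zhou [7] recently gave a near-linear-time algorithm.

Even for 2-ECSS, no ratio below 2 is known for general weights [8]. The known routes to ratio 2 are arborescence packing [2] and iterated LP rounding [3]. The primal-dual method has only recently improved from 3 to $1+\sqrt3\approx2.73$ [9].

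### What is new

**Theorem.** FGC has the following deterministic algorithms.

1. For every rational $\varepsilon\in(0,1]$, a $(2+\varepsilon)$-approximation using $O(m^2n^2/\varepsilon)$ arithmetic operations.
2. A 2-approximation using $O(m^3n^2)$ arithmetic operations.

All numbers that occur have polynomial bit length.

Part 1 with $\varepsilon=1/2$ proves the main theorem of [1]. Part 2 matches [4] and also implies the ratio 2.4036 that [1] obtains for bounded weights.

The contribution is the algorithm and its proof. We do not improve the ratio of [4] or the running time that follows from [7]. We eliminate both results on which [4] depends, and the complete argument, in Sections 2–4, takes under two pages. The main loop only compares costs and finds a cycle. It computes no augmenting paths, flows, minimum spanning trees or LP solutions. The analysis needs only elementary facts about paths and the number of edges in a forest.

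**Ideas from elsewhere.** The relaxation in Section 2 is a coloured version of the one in [2, 4]. Lemma 1(b) is the classical construction of two spanning trees from ears; compare Itai and Rodeh [10]. Raising prices in small steps is the auction method of Kelso and Crawford [11] and Bertsekas [12]. It was developed for matroid intersection by Fujishige and Zhang [13] and Shigeno and Iwata [14], and recently in [15–17]. The auctions of [13, 14] maintain two weight vectors and an optimal basis for each. Here one surcharge vector and one greedy selection suffice.

## 2. Selections

Assume that $n\ge2$ and that $E$ is feasible, which is easy to test. Fix a root $r\in V$.

For $H\subseteq E$, let $H^+$ contain one copy of each unsafe edge of $H$ and two parallel copies of each safe edge of $H$. Copies keep the original weight and count as different edges. The set $H$ is feasible exactly when every cut contains a safe edge of $H$ or two edges of $H$. Equivalently, every cut contains at least two edges of $H^+$.

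An *offer* to a vertex $v\ne r$ is a triple $(v,e,c)$, where $e\in E^+$ is incident with $v$ and $c\in\{\text{red},\text{blue}\}$. Its weight is $w(e)$. There are at most $8m$ offers.

If $e=uv$, we regard the offer $(v,e,c)$ as an undirected edge joining $(u,c)$ and $(v,c)$ in a multigraph on $V\times\{\text{red},\text{blue}\}$. Paths, cycles and forests of offers refer to this multigraph. Thus every cycle is monochromatic, and two parallel offers form a cycle.

A *selection* is a set $D$ of offers in which every $v\neq r$ picks exactly two of its offers, **on different edges of $E^+$**. The two colours may be equal. Every selection has $2n-2$ members.

Let $E(D)\subseteq E$ be the set of original edges with a copy used by $D$. Then $w(E(D))\le w(D)$.

**Lemma 1.**

(a) If $D$ is an acyclic selection, then $E(D)$ is feasible.

(b) If $H$ is feasible, there is an acyclic selection $D^*$ with $E(D^*)\subseteq H$ and $w(D^*)\le 2w(H)$.

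*Proof.* (a) Let $\emptyset\ne S\subseteq V\setminus\{r\}$. The vertices of $S$ pick $2|S|$ offers. By acyclicity, at most $|S|-1$ offers of each colour lie inside $S$. So at least two of these picks cross the cut. They lie on different edges of $E^+$, because a crossing edge has only one end in $S$, and that end picks it at most once.

(b) We grow a set $R$, starting from $\{r\}$. Throughout, exactly the vertices of $R\setminus\{r\}$ have made their picks, and the picks of each colour form a spanning tree on $R$.

While $R\ne V$, take an edge $e_0=v_0v_1$ of $H^+$ with $v_0\in R$ and $v_1\notin R$. Since $(V,H^+-e_0)$ is connected, it contains a path $v_1,e_1,v_2,\dots,e_k,v_{k+1}$ whose only vertex in $R$ is $v_{k+1}$. For $i=1,\dots,k$, let $v_i$ pick $e_{i-1}$ in red and $e_i$ in blue, and add $v_i$ to $R$. Each of the two trees gains a pendant path through the new vertices.

At the end, each colour is a spanning tree of $(V,H^+)$. A tree contains at most one copy of each edge of $H$, so it weighs at most $w(H)$. ∎

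## 3. The algorithm

Each offer $a$ has an integer *surcharge* $p(a)$, initially 0. Its *cost* is $w(a)+p(a)$. Ties in cost are broken by a fixed order on the offers. Repeat the following round.

> 1. Every $v\ne r$ keeps the cheaper of its two offers on each incident edge of $E^+$, and picks the two cheapest offers it has kept. Let $D$ be the resulting selection.
> 2. If $D$ is acyclic, return $E(D)$.
> 3. Otherwise take any cycle $C\subseteq D$ and an offer $a\in C$ of smallest **surcharge**. Increase $p(a)$ by 1.

Step 1 is well defined, because every vertex meets at least two edges of $E^+$. It has two properties.

**(P1)** $w(D)+p(D)\le w(D')+p(D')$ for every selection $D'$.

This holds because each vertex picks a cheapest permitted pair.

**(P2)** When $p(a)$ is raised, every offer of $D$ other than $a$ is picked again in the next round.

Indeed, only the vertex that picked $a$ is affected. The offer it keeps on the edge of $a$ comes no earlier in the cost order than before, and the offers it keeps on other edges are unchanged. So its other pick is still among the two cheapest it keeps.

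For each integer $j\ge0$, write
$$D_j=\{b\in D: p(b)\ge j\}.$$

**Lemma 2.** After step 1 of every round, the following holds for all $j\geq 0$. If an offer $b$, picked or not, has $p(b)>j$, then its ends are connected in $D_j$.

*Proof.* In the first round there is no such offer. Suppose the statement holds in some round, and step 3 raises the surcharge of $a\in C$ from $q$ to $q+1$. By (P2), no set $D_j$ loses an offer other than $a$.

If $j>q$, then $a$ was not in $D_j$, so $D_j$ loses nothing. No new offer satisfies $p(b)>j$, since $q+1\le j$.

If $j\le q$, then every offer of $C$ has surcharge at least $j$, by the choice of $a$. So the path $C-a$ lies in the new $D_j$. It connects the ends of $a$, and it can replace $a$ in any connection that used $a$. ∎

**Lemma 3.** Let $D^*$ be any acyclic selection. The algorithm stops after at most $8m\,(w(D^*)+2n)$ increases. It returns a feasible set of weight at most $w(D^*)+2n$.

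*Proof.* Consider any round, after step 1. Let $t$ be the number of integers $j\ge0$ for which $D_j$ contains a cycle.

By Lemma 2, each edge of the forest $\{b\in D^*:p(b)>j\}$ has both ends in one component of $D_j$. This forest is therefore no larger than a maximal forest in $D_j$. Hence
$$|\{b\in D^*:p(b)>j\}|\le|D_j|,$$
with strict inequality when $D_j$ contains a cycle.

Sum over $j\ge0$. Each $b\in D^*$ is counted $p(b)$ times on the left, and each $b\in D$ is counted $p(b)+1$ times on the right. Thus
$$p(D^*)+t\le p(D)+|D|.$$
Add (P1) with $D'=D^*$. The surcharges cancel, and since $|D|<2n$ we obtain
$$\boxed{\,w(D)+t\le w(D^*)+2n.\,}$$

If this round raises a surcharge from $q$ to $q+1$, then the cycle $C$ lies in each of $D_0,\dots,D_q$. Since $w(D)\ge0$, it follows that
$$q+1\le t\le w(D^*)+2n.$$
So no surcharge ever exceeds $w(D^*)+2n$. There are at most $8m$ offers, which gives the bound on the number of increases.

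In the last round $D$ is acyclic, so $E(D)$ is feasible by Lemma 1(a). The boxed inequality gives $w(E(D))\le w(D)\le w(D^*)+2n$. ∎

## 4. Proof of the theorem

Apply Lemma 1(b) to an optimal solution. Lemma 3 then shows that, for any nonnegative weights, the algorithm returns a feasible set of weight at most
$$2\,\mathrm{OPT}+2n. \tag{1}$$
It remains to choose the unit of weight.

Let $L$ be the smallest edge weight for which $E_L=\{e\in E:w(e)\le L\}$ is feasible. It is found with at most $m$ linear-time tests for connectivity and unsafe bridges. If $L=0$, return $E_L$, which is optimal. So assume $L>0$. Supersets of feasible sets are feasible, so every feasible set contains an edge of weight at least $L$.

**Part 1.** Multiply all weights by a common factor so that $L=2n/\varepsilon$, and run the algorithm. Since $2n=\varepsilon L\le\varepsilon\,\mathrm{OPT}$, the bound (1) is at most $(2+\varepsilon)\mathrm{OPT}$.

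For the running time, apply Lemma 1(b) to $E_L$. The resulting selection $D^*$ has fewer than $2n$ offers, each of weight at most $L$, so $w(D^*)\le 4n^2/\varepsilon$. By Lemma 3 there are $O(mn^2/\varepsilon)$ rounds, and each takes $O(m)$ operations. Every cost is a rescaled input weight plus an integer of size $O(n^2/\varepsilon)$, so bit lengths are polynomial.

**Part 2.** Rescale so that $L=2n$. For each edge $g\in E$, run the algorithm with the weight of $g$ set to 0 and all other weights unchanged. Return the output that is lightest under $w$.

Lowering a weight does not increase the weight of the selection $D^*$ obtained from $E_L$. So each of the $m$ runs takes $O(m^2n^2)$ operations.

In one of the runs, $g$ belongs to an optimal solution and satisfies $w(g)\ge L=2n$. The modified instance then has optimum at most $\mathrm{OPT}-w(g)$. Restoring the weight of $g$ adds at most $w(g)$ to the weight of the returned edge set. By (1), that set has true weight at most
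$$2\bigl(\mathrm{OPT}-w(g)\bigr)+2n+w(g)\le2\,\mathrm{OPT}.\qquad∎$$
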